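\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\pdball}{\mathbb B_p^d}
\newcommand{\inj}[1]{\lVert #1\rVert_{\mathcal I_p}}

\title{Two Shears and the Injective Norm\\ of Sums of Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandeira, Gopi, Jiang, Lucca and Rothvoss bounded the expected $\ell_p$ injective norm of a Gaussian tensor with correlated entries by means of covering numbers and chaining. Aden-Ali later removed a logarithm from their bound using the PAC-Bayesian lemma. We give a short proof of the bound, in its logarithm-free form, that needs no nets, relative entropy or moment generating functions. A volume-preserving map cannot decrease the expected squared length of a standard Gaussian vector. We apply this fact to a composition of two shears and expand the square.
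\end{abstract}

\section{Introduction}

Let $T\in(\R^d)^{\otimes r}$ be a random tensor whose entries are centered and jointly Gaussian. We are interested in the expectation of its \emph{$\ell_p$ injective norm}
\[
\inj{T}:=\sup_{\|x_1\|_p,\dots,\|x_r\|_p\le1}\langle T,x_1\otimes\cdots\otimes x_r\rangle
\]
for $r\ge2$ and $p\ge2$. No assumption is made on the covariance, so $T$ is a general Gaussian series
\begin{equation}\label{eq:series}
T=\sum_{k=1}^n g_kT_k
\end{equation}
with deterministic tensors $T_k$ and a standard Gaussian vector $g=(g_1,\dots,g_n)$.

When $r=p=2$, the non-commutative Khintchine inequality~\cite{LP91} determines $\E\inj T$ up to a factor $\sqrt{\log d}$. Its proof works with traces of powers, which have no known substitute for other values of $r$ and $p$. Lata{\l}a~\cite{Lat06} obtained a bound for $p=2$ and every $r$ by a delicate chaining argument. Bandeira, Gopi, Jiang, Lucca and Rothvoss~\cite{BGJLR} treated all $r\ge2$ and $2\le p<\infty$. They pass to diagonal-free tensors, estimate covering numbers using volumes and a convexity inequality in $\ell_p$, and evaluate Dudley's integral.

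The simplest earlier proof of their theorem that we know is due to Aden-Ali~\cite{Ade25}, and it also saves a factor $\log d$. He perturbs each $x_i$ by Gaussian noise and computes a second moment. The supremum is then controlled by the PAC-Bayesian lemma, which is derived from the Donsker--Varadhan formula and takes as input a moment generating function and a relative entropy. Wang~\cite[Lemma~6.2]{Wan26} and Meller~\cite[Section~3]{Mel26} have adapted this argument to higher moments and to other distributions. Both versions still rest on a change of measure and an exponential moment.

We keep Aden-Ali's perturbation and second moment computation. The rest of the argument is replaced by a comparison between a Euclidean ball and another set of the same volume.

\subsection{Main Result}

The bound is stated in terms of the following parameters from~\cite{BGJLR}.

\begin{defn}[Variance parameters]\label{def:sigma}
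For $A,B\in(\R^d)^{\otimes r}$ and $0\le q\le r$, let $A\star_qB$ be the tensor of order $2r-2q$ obtained by contracting the last $q$ indices of $A$ with the first $q$ indices of $B$:
\[
(A\star_qB)_{\mathbf i,\mathbf i'}:=\sum_{\mathbf j\in[d]^q}A_{\mathbf i,\mathbf j}B_{\mathbf j,\mathbf i'},
\qquad \mathbf i,\mathbf i'\in[d]^{r-q}.
\]
For a symmetric Gaussian tensor $T$, set $\sigma_q:=\inj{\E[T\star_qT]}^{1/2}$. A tensor of order zero is a number, and its norm is its absolute value.
\end{defn}

\begin{thm}[Main Theorem]\label{thm:main}
Let $T\in(\R^d)^{\otimes r}$ be a symmetric tensor with centered, jointly Gaussian entries, and let $2\le p\le\infty$. Then
\begin{equation}\label{eq:main}
d^{\frac1p-\frac12}\,\E\inj T\le\sqrt e\;r\max_{1\le q\le r}\sigma_q^{\frac1q}\sigma_0^{\frac{q-1}q}.
\end{equation}
\end{thm}

The term $q=1$ equals $\sigma_1$. Hence \eqref{eq:main} implies the main theorem of~\cite[Theorem~1.6]{BGJLR},
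\[
d^{\frac1p-\frac12}\,\E\inj T\le C_{r,p}\Big((\log d)\,\sigma_1+\max_{2\le q\le r}\sigma_q^{\frac1q}\sigma_0^{\frac{q-1}q}\Big),
\]
over its whole range of parameters. (For $d=1$ the logarithm vanishes, but then all $\sigma_q$ coincide.) Inequality \eqref{eq:main} also follows from~\cite[Theorem~1.2]{Ade25}, so our contribution is the proof. It occupies Sections~\ref{sec:prelim} and~\ref{sec:proof} and uses no result from the papers above.

\subsection{Notation and Terminology}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\vol$ for Lebesgue measure, $[d]=\{1,\dots,d\}$, and $e_1,\dots,e_d$ for the standard basis. A tensor is \emph{symmetric} if permuting its indices leaves it unchanged. A tuple $x=(x_1,\dots,x_r)$ of vectors in $\R^d$ is treated as one point of $\R^{rd}$, and $A[x]:=\langle A,x_1\otimes\cdots\otimes x_r\rangle$. With $\pdball$ the unit ball of $\ell_p^d$, put
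\[
K:=(\pdball)^r\subset\R^{rd},\qquad F(x):=\big(T_1[x],\dots,T_n[x]\big)\in\R^n .
\]
The map $F$ is linear in each $x_i$. By \eqref{eq:series} and H\"older's inequality,
\begin{equation}\label{eq:setup}
\inj T=\sup_{x\in K}\langle g,F(x)\rangle
\qquad\text{and}\qquad
\sup_{x\in K}|x|^2\le r\,d^{1-\frac2p}.
\end{equation}
A Borel map $\Phi:\R^N\to\R^N$ \emph{preserves volume} if $\vol(\Phi^{-1}(B))=\vol(B)$ for all Borel sets $B$.

\subsection{Overview of Techniques}

Let $x=x(g)$ attain the supremum in \eqref{eq:setup}, and let $z$ be a standard Gaussian vector in $\R^{rd}$ independent of $g$. For $t,\lambda>0$, move the point $(g,z)$ in two steps:
\[
(g,\;z)\;\longmapsto\;\big(g,\;z+x/t\big)\;\longmapsto\;\big(g-\lambda F(x+tz),\;z+x/t\big).
\]
Each step is a shear: it translates one component by a function of the other. Shears preserve volume, however irregularly $x$ depends on $g$. The Gaussian density decreases with the distance from the origin, so no volume-preserving map can lower the expected squared length of $(g,z)$.

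The first step raises this quantity by $\E|x|^2/t^2$. By multilinearity, $F(x+tz)$ averages over $z$ to $F(x)$, so the second step lowers it by $2\lambda\,\E\inj T-\lambda^2\,\E|F(x+tz)|^2$. The decrease cannot exceed the increase, and the best choice of $\lambda$ gives
\begin{equation}\label{eq:overview}
\big(\E\inj T\big)^2\le\frac{r\,d^{1-\frac2p}}{t^2}\,\sup_{y\in K}\E|F(y+tz)|^2 .
\end{equation}
It only remains to compute a second moment and to choose $t$.

\subsection{Warm-Up: Sums of Matrices}

As an illustration, take $r=p=2$ and $n=d$, with matrices $T_k$ of operator norm at most one. For $y\in K$,
\[
\E|F(y+tz)|^2=\sum_{k=1}^d\Big((y_1^{\mathsf T}T_ky_2)^2+t^2|T_ky_2|^2+t^2|T_k^{\mathsf T}y_1|^2+t^4\operatorname{Tr}(T_k^{\mathsf T}T_k)\Big)\le d\,(1+2t^2+dt^4).
\]
At $t=d^{-1/4}$ this is at most $4d$, and \eqref{eq:overview} gives $\E\|T\|_{\mathrm{op}}\le\sqrt8\,d^{3/4}$. This is the weak non-commutative Khintchine inequality of~\cite[Section~1.4]{BGJLR}.

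\section{Preliminaries}\label{sec:prelim}

Both lemmas in this section are known, and we prove them in full.

\subsection{Variance Parameters and Gaussian Noise}

The parameters $\sigma_q$ enter only through the following computation, which is essentially~\cite[Proposition~3.1]{Ade25}. A version with noise drawn from $\pdball$ appears in~\cite[Corollary~4.4]{BGJLR}.

\begin{lemma}\label{lem:noise}
Let $T$ be symmetric, let $x\in K$ and $t>0$, and let $z=(z_1,\dots,z_r)$ be a standard Gaussian vector in $\R^{rd}$. Then
\[
\E F(x+tz)=F(x)\qquad\text{and}\qquad\E|F(x+tz)|^2\le\sum_{q=0}^r\binom rq t^{2q}\sigma_q^2 .
\]
\end{lemma}

\begin{proof}
By multilinearity, $F(x+tz)=\sum_{I\subseteq[r]}t^{|I|}F_I$, where $F_I$ is the value of $F$ with $z_i$ in the slots $i\in I$ and $x_i$ in the other slots. The $z_i$ are independent and centered, so $\E F_I=0$ for $I\ne\emptyset$. This gives the first claim. Likewise $\E\langle F_I,F_J\rangle=0$ for $I\ne J$, since some $z_i$ occurs in exactly one of the two factors.

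Let $I$ have $q$ elements, and let $x'$ list the vectors $x_i$ with $i\notin I$. The tensors $T_k=\E[g_kT]$ are symmetric, and the entries of $\bigotimes_{i\in I}z_i$ are orthonormal random variables. Therefore
\[
\E|F_I|^2=\sum_{k=1}^n\sum_{\mathbf j\in[d]^q}T_k[x',e_{j_1},\dots,e_{j_q}]^2
=\sum_{k=1}^n(T_k\star_qT_k)[x',x']
=\big(\E[T\star_qT]\big)[x',x']\le\sigma_q^2 .
\]
Multiplying by $t^{2q}$ and summing over $I$ gives the second claim.
\end{proof}

\subsection{Volume-Preserving Maps}

The next lemma is an instance of the bathtub principle~\cite[Theorem~1.14]{LL01}. In physics it says that a volume-preserving evolution cannot extract energy from an equilibrium state~\cite{Gar63,GP80}.

\begin{lemma}\label{lem:volume}
If $w$ is a standard Gaussian vector in $\R^N$ and $\Phi:\R^N\to\R^N$ preserves volume, then $\E|\Phi(w)|^2\ge\E|w|^2$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $\sqrt s$ around the origin and let $A=\Phi^{-1}(B)$. Since $\vol(A)=\vol(B)<\infty$, the sets $A\setminus B$ and $B\setminus A$ have the same volume. The Gaussian density is smaller at every point of the former than at any point of the latter, so $\Prob[w\in A]\le\Prob[w\in B]$. Equivalently, $\Prob[|\Phi(w)|^2>s]\ge\Prob[|w|^2>s]$. Now integrate over $s>0$.
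\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We first record what Lemma~\ref{lem:volume} says about two arbitrary shears, and then choose the shears.

\subsection{The Two-Shear Inequality}

\begin{lemma}\label{lem:shear}
Let $g\in\R^n$ and $z\in\R^m$ be independent standard Gaussian vectors. Let $u:\R^n\to\R^m$ and $v:\R^m\to\R^n$ be Borel maps such that $U:=u(g)$ and $V:=v(z+U)$ are square integrable. Then
\[
2\,\E\langle g,V\rangle\le\E|U|^2+\E|V|^2 .
\]
\end{lemma}

\begin{proof}
The shears $(a,b)\mapsto(a,b+u(a))$ and $(a,b)\mapsto(a-v(b),b)$ of $\R^n\times\R^m$ preserve volume, by Fubini's theorem and translation invariance. Applied in this order, they send $(g,z)$ to $(g-V,z+U)$. By Lemma~\ref{lem:volume},
\[
\E|g-V|^2+\E|z+U|^2\ge\E|g|^2+\E|z|^2 .
\]
Expand both squares, and note that $\E\langle z,U\rangle=0$ by independence.
\end{proof}

\subsection{Choosing the Shears}

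\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the maximum in \eqref{eq:main}. We may assume that some entry of $T$ has positive variance, so that $\sigma_0$, $\sigma_r$ and $M$ are positive. Set $t:=\sigma_0/(\sqrt r\,M)$. The definition of $M$ gives $t^{2q}\sigma_q^2\le r^{-q}\sigma_0^2$ for $0\le q\le r$, and hence
\begin{equation}\label{eq:variance}
\sum_{q=0}^r\binom rq t^{2q}\sigma_q^2\le\Big(1+\frac1r\Big)^r\sigma_0^2\le e\,\sigma_0^2 .
\end{equation}

Fix $\varepsilon,\lambda>0$ and a dense sequence in $K$. Let $x(g)$ be the first point $x$ of this sequence with $\langle g,F(x)\rangle>\inj T-\varepsilon$. It is a Borel function of $g$, because each of these conditions defines an open set. Apply Lemma~\ref{lem:shear} with $m=rd$, $u(a)=x(a)/t$ and $v(b)=\lambda F(tb)$, that is, with
\[
U=x(g)/t,\qquad V=\lambda F\big(x(g)+tz\big).
\]
By \eqref{eq:setup}, $|U|^2\le r\,d^{1-2/p}/t^2$. Given $g$, the point $x(g)\in K$ is fixed, so Lemma~\ref{lem:noise} and \eqref{eq:variance} yield $\E[V\mid g]=\lambda F(x(g))$ and $\E|V|^2\le e\lambda^2\sigma_0^2$. Therefore
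\[
2\lambda\big(\E\inj T-\varepsilon\big)\le2\,\E\langle g,V\rangle\le\frac{r\,d^{1-\frac2p}}{t^2}+e\lambda^2\sigma_0^2 .
\]
Let $\varepsilon\to0$ and choose $\lambda$ so that the two terms on the right are equal. This gives
\[
\E\inj T\le\sqrt{er}\;d^{\frac12-\frac1p}\,\frac{\sigma_0}t=\sqrt e\;r\,d^{\frac12-\frac1p}M. \qedhere
\]
\end{proof}

\begin{rem}
Symmetry was used only to bound $\E|F_I|^2$ by $\sigma_q^2$. With $t$ left free, the same argument proves \eqref{eq:overview} for arbitrary tensors $T_k$. This is the bound of~\cite[Theorem~1.2]{Ade25} for the series \eqref{eq:series}, with $\beta=t^{-2}$. That theorem also allows subgaussian coefficients, to which Lemma~\ref{lem:volume} does not apply directly.
\end{rem}

\section{Open Problems and Further Related Directions}

\subsection{Connections to Information Theory}

Lemma~\ref{lem:shear} can be rewritten as
\[
\E\big|g-v(u(g)+z)\big|^2\ge n-\E|u(g)|^2 .
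\]
In this form it limits how well a Gaussian source $g$ can be reconstructed after an encoding $u(g)$ has been sent through Gaussian noise. It is thus also a consequence of the classical comparison between rate--distortion and channel capacity~\cite{Gob65}. The related idea of bounding a process at a data-dependent index by mutual information appears in~\cite{RZ16}. This connection explains why the shears give the same bound as the PAC-Bayesian lemma. We are not aware of an earlier use of shears to bound injective norms.

\subsection{The Euclidean Matrix Case}

For $r=p=2$, Theorem~\ref{thm:main} bounds $\E\|T\|_{\mathrm{op}}$ by a constant times $\sigma_1+\sqrt{\sigma_0\sigma_2}$, while the non-commutative Khintchine inequality gives a constant times $\sigma_1\sqrt{\log d}$. Talagrand~\cite[Section~16.10]{Tal14} asked for a geometric proof of the latter. The term $\sqrt{\sigma_0\sigma_2}$ arises here because the noise $tz$ has the same size in every direction, whatever the matrices $T_k$ are. Lemma~\ref{lem:volume} holds for every volume-preserving map, and we do not know whether a map better adapted to the $T_k$ can remove this term at the cost of a logarithm.

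\end{document}
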